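# Adaptive and non-adaptive minimax rates for the spectrum of weighted Laplacians on an unknown manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine minimax rates for estimating the spectrum of weighted Laplacian operators from $n$ samples, when both the density and the $d$-dimensional manifold carrying it are unknown. Suppose that the density has smoothness $s>0$ and the manifold has smoothness $\max(2,s+1)$. Then each eigenvalue can be estimated at the rate $n^{-1/2}+n^{-4s/(4s+d)}$, with no eigengap assumption. For $d\ge3$, eigenspaces can be estimated in $L^2$ at the rate $n^{-(s+1)/(2s+d)}+n^{-4s/(4s+d)}$. Neither rate can be improved even if the manifold is known. This proves a conjecture of Chaubet and Divol for these losses, without the extra smoothness of the manifold that they anticipated, and extends their rates from $s\ge2$ to all $s>0$. We also obtain efficient and adaptive eigenvalue estimators.

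## 1. Introduction

Consider i.i.d. observations $X_1,\dots,X_n$ with density $g$ on a closed $d$-dimensional submanifold $\mathcal M\subset\mathbb R^D$. Neither $g$ nor $\mathcal M$ is known. We wish to estimate the eigenvalues and eigenspaces of

$$
\mathcal L_{p,q}v=-g^{-p}\operatorname{div}(g^q\nabla v),\qquad (p,q)\in\mathbb R^2. \tag{1.1}
$$

These operators are the large-sample limits of the graph Laplacians used in spectral clustering, diffusion maps and Laplacian eigenmaps [HHOS22].

Chaubet and Divol [CD25] solved this problem for a *known* smooth manifold, with $p=q\neq0$ and $g$ of smoothness $s\ge2$. They found the minimax rate $n^{-1/2}+n^{-4s/(4s+d)}$ for the average of an isolated cluster of eigenvalues. For eigenspaces they found $n^{-(s+1)/(2s+d)}$ when $d\ge3$. They conjectured that these rates persist for an unknown manifold, provided that it is smooth enough.

The route they proposed is to estimate $\mathcal M$ first and then treat the estimate as exact. For a manifold of smoothness $k$, this leaves an error of order $n^{-(k-1)/d}$ in the metric. In the usual model $k=s+1$, that error exceeds the eigenvalue rate when $s<d/2$. Even its square exceeds that rate when $s<d/4$. We show that the conjecture nevertheless holds in this model.

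Our method has features in common with the analysis of weighted Laplacian eigenmaps by Shi, Balasubramanian and Polonik [SBP23], which builds on [GBT21]. There, powers of the density are replaced by powers of kernel degrees, which are controlled in supremum norm. A multilinear statistic is then split in two. The terms with distinct sample indices estimate a non-local version of the target at bandwidth $\epsilon$. The terms with repeated indices are bias, and bounding them requires $n\epsilon^d$ to be large.

We work with the perturbation series of the spectrum and keep only terms with distinct indices. The bandwidth can then be far below the spacing $n^{-1/d}$ of the data. A second, vector-valued kernel degree corrects the geometry along with the density. Our contributions are as follows.

- We prove the conjectured rates for the whole family (1.1) and extend them to every $s>0$ (Theorem 3.1). Individual eigenvalues are estimated whatever their multiplicities and gaps.
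- We show that, for a simple eigenvalue and $s>d/4$, not knowing $\mathcal M$ does not change the efficient asymptotic variance.
- We prove lower bounds for all $s>0$ (Theorem 3.2). They reveal a second regime for eigenspaces at low smoothness.
- We adapt to the smoothness and norm parameters by Lepski's method (Theorem 3.3).

### 1.1. Related works

On unknown manifolds, the literature concerns mainly the spectrum of the graph Laplacian itself. Its rate of convergence was improved in [GGHS20, CGT22, CW22]. García Trillos, Li and Venkatraman [GLV25] obtained $n^{-2/(d+4)}$, up to logarithms, for $C^{2,\alpha}$ densities. They showed that this is minimax for a loss that includes the $H^1$ error of the eigenfunction. See [LGLS25, BP26, CL26, Div26] for limit theorems, expansions and more general supports. At $s=2$ and $d\geq 3$, our rates are $n^{-1/2}+n^{-8/(d+8)}$ for eigenvalues and $n^{-3/(d+4)}$ for eigenspaces.

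Manifold estimation is treated in [AL19]. Divol [Div22] showed that an unknown support does not affect the minimax rate for the law itself in Wasserstein distance.

Debiasing by Taylor expansion goes back to [BR88, BM95], and [CD25] applied it to eigenvalues. The truncation of cubic terms is an idea of [KP96, RLTV08]. Independent batches for the arguments of a Taylor term are used in [KL23], and twicing kernels in [NHR04]. The new difficulty here is that the metric involves the gradient of a function observed only at random points of unknown density. It is not a linear functional of the law.

## 2. Preliminaries

### 2.1. Weighted Laplacians and Hölder–Zygmund spaces

Write $0=\lambda_1<\lambda_2\le\cdots$ for the eigenvalues of (1.1). The eigenfunctions $v_i$ are orthonormal in $L^2(g^p)$. Up to a constant factor, the operator with parameters $(p,q,r)$ in [HHOS22, SBP23] is conjugate to $\mathcal L_{p+r,q}$. Our eigenvalue upper bounds therefore cover that whole family.

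The Hölder–Zygmund space $\mathcal C^s$ is normed by $\|v\|_\infty+\sup_t|t|^{-s}\|\Delta_t^{\lfloor s\rfloor+1}v\|_\infty$, where $\Delta_t$ is the difference operator with step $t$. It is the Hölder space for non-integer $s$, and it contains $C^s$ for integer $s$. Fix an integer $m>s+2$. On a smooth closed manifold, define

$$
[v]_u=\inf_{f\in C^m}\big\{\|v-f\|_\infty+u^m\|f\|_{C^m}\big\},\qquad 0<u\le1 .
$$

For $0<t<m$, the $\mathcal C^t$ norm is equivalent to $\sup_u u^{-t}[v]_u$ [Tri78]. The norm of $\varphi$ in $W^{-1,t}$ is the infimum of $\|f_0\|_t+\|f\|_t$ over all representations $\varphi=f_0+\operatorname{div}f$. We write $H^{-1}=W^{-1,2}$.

### 2.2. Reference manifolds and spectral functionals

A *reference* for $\mathcal M$ consists of a smooth closed connected manifold $N\subset\mathbb R^{D'}$ and a smooth map $\pi$ from a neighbourhood of $\mathcal M$ to $N$, such that $\pi|_{\mathcal M}$ is a diffeomorphism. Section 4 shows how to select one from the data.

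Let $\Phi=(\pi|_{\mathcal M})^{-1}$ and $Y_i=\pi(X_i)$, and let $\rho$ be the density of $Y_i$ on $N$. Gradients and the bilinear pairing $\langle\cdot,\cdot\rangle$ refer to $N$ from now on. We regard $\omega=(\rho,\nabla\Phi)$ as a function from $N$ to a Euclidean space.

Let $G=\nabla\Phi^\top\nabla\Phi$ on $TN$, and let $\mathcal J=\sqrt{\det G}$. On $N$, the eigenvalue problem becomes

$$
-\operatorname{div}(A\nabla v)=\lambda Bv,\qquad A=(\rho/\mathcal J)^q\mathcal JG^{-1},\qquad B=(\rho/\mathcal J)^p\mathcal J .
$$

Thus $A$ and $B$ are smooth pointwise functions of $\omega$. The same formulas define them for every bounded field near $\omega$.

Put $R_\omega(\zeta)=(-\operatorname{div}A\nabla-\zeta B)^{-1}$. Let $\Gamma$ be a circle that avoids the spectrum and encloses the eigenvalues with indices in $I$. For $\iota\in\{0,1\}$, a fixed smooth function $\varphi_0$, and a smooth function $\varphi$, define

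$$
T_\varphi(\omega)=-\frac1{2\pi \mathrm i}\oint_\Gamma\zeta^\iota\langle R_\omega(\zeta)\varphi_0,\varphi\rangle\,d\zeta=\sum_{i\in I}\lambda_i^\iota\langle v_i,\varphi_0\rangle\langle v_i,\varphi\rangle . \tag{2.1}
$$

Both eigenvalues and eigenspaces will be recovered from these functionals.

### 2.3. The estimator

Cover $N$ by finitely many charts with images in $(0,1)^d$, in which the volume is Lebesgue measure. Choose subordinate smooth cutoffs with $\sum_b\chi_b^2=1$. Let $\eta$ be a smooth even kernel with small support, integral one, and vanishing moments of orders $1,\dots,m-1$. With $\eta_u=u^{-d}\eta(\cdot/u)$, put

$$
Q_uv=\sum_b\chi_b\,\big(\eta_u*(\chi_bv)\big),\qquad P_u=2Q_u-Q_u^2 .
$$

Fix $\kappa>0$ and an integer $J$ with

$$
4\kappa\le\min\Big\{\frac1d,\ \frac2d-\frac2{4s+d}\Big\},\qquad J\ge\max\Big\{3,\frac2{\kappa d}\Big\}.
$$

We use two dyadic bandwidths,

$$
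\ell\asymp n^{\kappa-1/d},\qquad n^\kappa\ell^2\le\epsilon\le\ell . \tag{2.2}
$$

Split the sample into $2J+2$ batches of comparable size. One batch selects the reference, one is used in step (1), and the others are used in step (4).

**(1) Pilots.** Let $\hat\rho$ be $P_\ell$ applied to the empirical measure of the $Y_i$. Choose $\hat\Phi$ from a countable dense subset of $C^m(N;\mathbb R^D)$ so that it minimizes

$$
\max_i|f(Y_i)-X_i|+\ell^m\|f\|_{C^m}
$$

over $f$, to within $\ell^m$. Put $h=\Phi-\hat\Phi$ and $\sigma=h\rho$. The values $h(Y_i)=X_i-\hat\Phi(Y_i)$ are observed.

**(2) Non-local target.** Define

$$
y^1=P_\epsilon\rho-\hat\rho,\qquad y^2=\nabla P_\epsilon\sigma,\qquad y^3=\epsilon^{-1}P_\epsilon\sigma,\qquad y^4=\epsilon\nabla P_\epsilon\rho,
$$

$$
U(z_1,z_2,z_3)=T_\varphi\Big(\hat\rho+z_1,\ \nabla\hat\Phi+\frac{z_2}{\hat\rho+z_1}-\frac{z_3}{(\hat\rho+z_1)^2}\Big).
$$

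For $z^*=(y^1,y^2,y^3\otimes y^4)$, the quotient rule gives

$$
U(z^*)=T_\varphi(\omega_\epsilon),\qquad \omega_\epsilon=\Big(P_\epsilon\rho,\ \nabla\hat\Phi+\nabla\frac{P_\epsilon\sigma}{P_\epsilon\rho}\Big). \tag{2.3}
$$

Take the Taylor polynomial of $U$ at $0$ of degree $J$, evaluated at $z^*$. It is $U(0)$ plus a finite sum of known multilinear forms $W[y^{i_1},\dots,y^{i_j}]$ with $1\le j\le2J$.

**(3) Truncation.** Leave the forms with $j\le2$ unchanged. In the others, expand each argument as $y^i=\sum_uy^i_u$, over dyadic $u\in[\epsilon,\ell]$. The *coarse* piece $y^i_\ell$ has $P_\ell$ in place of $P_\epsilon$. For $u<\ell$, the *fine* piece $y^i_u$ has $P_u-P_{2u}$ in place of $P_\epsilon$, and $\hat\rho$ is omitted.

Order the scales in each resulting term as $u_1\le\dots\le u_j$. Keep the term in either of the following cases, and discard it otherwise:

- it has at most two fine pieces;
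- it has exactly three fine pieces and $u_2u_3\ge\ell\epsilon$.

**(4) Distinct indices.** In each remaining term, estimate the $j$ arguments from $j$ different batches. To do so, replace $\rho$ and $\sigma$ by the batch averages of $\delta_{Y_i}$ and $h(Y_i)\delta_{Y_i}$. Adding these terms to $U(0)$ gives the estimator $\hat T_\varphi$. It is linear in $\varphi$.

## 3. Main results

The rates are

$$
a_n=n^{-\frac12}+n^{-\frac{4s}{4s+d}},\qquad b_n=\begin{cases}n^{-\frac{s+1}{2s+d}},&d\ne2,\\ (\log n/n)^{1/2},&d=2.\end{cases}
$$

The notation $\lesssim$ hides constants that do not depend on $n$, on the bandwidths, or on the law within the class considered. We always take $n$ large enough.

### 3.1. Assumptions

Let $s>0$ and $k=\max(2,s+1)$. The class $\mathcal P_s(L)$ consists of the probability laws $g\,d\mathrm{vol}_{\mathcal M}$ with the following properties.

**(A1)** The set $\mathcal M\subset\mathbb R^D$ is compact, connected and contained in $\{|x|\le L\}$. For each $x\in\mathcal M$ there are a $d$-plane $V_x$ and a map $F_x:V_x\to V_x^\perp$ with $F_x(0)=0$ and $\|F_x\|_{\mathcal C^k}\le L$. In the open ball of radius $1/L$ about $x$, the set $\mathcal M$ coincides with $\{x+t+F_x(t):t\in V_x\}$.

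**(A2)** We have $1/L\le g\le L$. In each such ball, $t\mapsto g(x+t+F_x(t))$ extends to a function on $V_x$ with $\mathcal C^s$ norm at most $L$.

The condition $k\ge s+1$ is the usual one ensuring that the law has a $\mathcal C^s$ density in charts.

For an interval of indices $I$, put $E_I=\operatorname{span}\{v_i:i\in I\}$. Let $\mathcal P_s(L,I,\gamma)$ be the subclass on which $|\lambda_i-\lambda_j|\ge\gamma$ for all $i\in I$ and $j\notin I$. An estimator $\hat E$ of $E_I$ is the span of finitely many functions on $\mathbb R^D$, restricted to $\mathcal M$. The loss $\operatorname{dist}(\hat E,E_I)$ is the operator norm of the difference of the two orthogonal projections in $L^2(\mathcal M)$.

### 3.2. Non-adaptive rates

**Theorem 3.1.** *Fix $s,L,\gamma>0$, $(p,q)\in\mathbb R^2$, an index $K$ and a finite interval of indices $I$.*

*(a) There is an estimator with $\sup_{\mathcal P_s(L)}\mathbb E(\hat\lambda_K-\lambda_K)^2\lesssim a_n^2$.*

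*(b) There is an estimator with $\sup_{\mathcal P_s(L,I,\gamma)}\mathbb E\operatorname{dist}(\hat E,E_I)^2\lesssim(a_n+b_n)^2$.*

*(c) If $s>d/4$, there is an estimator such that, for every law in $\mathcal P_s(L)$ with $\lambda_K$ simple,*

$$
\tilde\lambda_K-\lambda_K=\frac1n\sum_{i=1}^n\big(\psi(X_i)-\mathbb E\psi(X_1)\big)+o_P(n^{-1/2}),
$$

*where $\psi=qg^{q-1}|\nabla_{\mathcal M}v_K|^2-p\lambda_Kg^{p-1}v_K^2$.*

**Theorem 3.2.** *Let $p=q\ne0$, $s>0$, $D\ge2d$, $I=\{2,3\}$ and $\gamma\le1/2$, and let $L$ be large enough. Then*

$$
\inf_{\hat\lambda}\sup_{\mathcal P_s(L,I,\gamma)}\mathbb E|\hat\lambda-\lambda_2|\gtrsim a_n,\qquad \inf_{\hat E}\sup_{\mathcal P_s(L,I,\gamma)}\mathbb E\operatorname{dist}(\hat E,E_I)\gtrsim a_n+n^{-\frac{s+1}{2s+d}} .
$$

*Both bounds already hold on one known flat torus.*

**Remark 3.1.** The function $\psi$ is the derivative of $\lambda_K$ with respect to $g$ when $\mathcal M$ is fixed. Part (c) therefore attains the efficient influence function of the model with known manifold.

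**Remark 3.2.** For $s\ge2$, lower bounds of these orders are due to [CD25]. For $d\ge3$, the term $n^{-4s/(4s+d)}$ dominates the eigenspace rate exactly when $4s^2+(3d-4)s<d$. In that range, undetectable oscillations of the density move the eigenspace through their homogenized effect.

### 3.3. Adaptive rates via Lepski's method

Fix $0<s_0<s_1$ and $L$. Choose $m$ for $s_1$, and choose $\kappa$ and the reference for $\mathcal P_{s_0}(L)$. Let $\hat\lambda_{K,\epsilon}$ be the eigenvalue estimator at bandwidth $\epsilon$, constructed in Section 4.1. Following [Lep91], put

$$
V(\epsilon)=\big(n^{-1/2}+n^{-1}\epsilon^{-d/2}\big)\log n,
$$

$$
\hat\epsilon=\max\big\{\epsilon:\ |\hat\lambda_{K,\epsilon}-\hat\lambda_{K,\epsilon'}|\le2V(\epsilon')\text{ for all }\epsilon'\le\epsilon\big\}.
$$

Both bandwidths range over the dyadic values allowed by (2.2).

**Theorem 3.3.** *Let $s\in[s_0,s_1]$ and $L'>0$. Uniformly over $\mathcal P_{s_0}(L)\cap\mathcal P_s(L')$, with probability at least $1-C/\log n$,*

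$$
|\hat\lambda_{K,\hat\epsilon}-\lambda_K|\lesssim a_n\log n .
$$

*The estimator depends on neither $s$ nor $L'$.*

## 4. Proof

### 4.1. Proof of Theorem 3.1

We first reduce to a fixed reference. We then bound the bias and variance of $\hat T_\varphi$. Standard facts about kernels and elliptic equations are collected in Appendix A.

**Lemma 4.1.** *The class $\mathcal P_s(L)$ is weakly compact. Each $\mu_0\in\mathcal P_s(L)$ has a neighbourhood in this class whose members share a reference $(N,\pi)$ and satisfy*

$$
\|\Phi\|_{\mathcal C^k}+\|\rho\|_{\mathcal C^s}\lesssim1,\qquad\rho\gtrsim1 .
$$

*Moreover, $\omega$ converges uniformly to its value $\omega_0$ at $\mu_0$ as $\mu\to\mu_0$.*

*Proof.* Take a sequence $(\mathcal M_i,g_i)$ in the class. Along a subsequence, $\mathcal M_i$ converges in Hausdorff distance to a compact connected set. Cover this set by finitely many balls of radius $1/(2L)$ centred on it. By Arzelà–Ascoli, we may assume that near each centre the graphs converge in $C^1$ and the densities converge uniformly.

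The laws then converge weakly. Conditions (A1) and (A2) pass to the limit, at any given point by a further extraction. This proves compactness. A law determines $(\mathcal M,g)$, so weak convergence in the class implies convergence of the supports, tangent planes and densities.

The support $\mathcal M_0$ of $\mu_0$ is $C^1$-diffeomorphic to a smooth closed manifold $N\subset\mathbb R^{D'}$ [Hir76, Ch. 2]. Extend this diffeomorphism to a $C^1$ map on $\mathbb R^D$, mollify it, and project onto $N$. Diffeomorphisms form a $C^1$-open set, so the result is a reference $\pi$ for $\mathcal M_0$.

Let $\mu_i\to\mu_0$. For large $i$, the differential of $\pi|_{\mathcal M_i}$ is uniformly invertible. Suppose that $\pi(x_i)=\pi(x_i')$ for distinct $x_i,x_i'\in\mathcal M_i$, infinitely often. Along a subsequence, both points converge to the same point of $\mathcal M_0$. The normalized chords then converge to a unit tangent vector annihilated by $D\pi$, which is impossible.

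Thus $\pi|_{\mathcal M_i}$ is eventually injective. Its image is open and closed, so it is onto. The norm bounds and the convergence of $\omega$ follow from the inverse function theorem and the identity $\rho=(g\circ\Phi)\mathcal J$, because $k-1\ge s$. ∎

**Lemma 4.2.** *Suppose that $\Gamma$ avoids the spectrum at $\omega_0$, and put $t_*=8J$. There is $\delta_0>0$ such that, for $\|\omega-\omega_0\|_\infty\le2\delta_0$ and $1\le a\le J+1$,*

$$
|T_\varphi^{(a)}(\omega)[z_1,\dots,z_a]|\lesssim\|\varphi\|_{H^{-1}}\prod_i\|z_i\|_\infty, \tag{4.1}
$$

$$
|T_\varphi^{(a)}(\omega)[z_1,\dots,z_a]|\lesssim\|\varphi\|_{W^{-1,\infty}}\prod_i\|z_i\|_{t_i}. \tag{4.2}
$$

*In (4.2), the numbers $t_*/t_i$ are nonnegative integers with $\sum_i1/t_i\le3/4$. If $(\hat\rho,\nabla\hat\Phi)$ is within $3\delta_0/2$ of $\omega_0$, the same bounds hold for the derivatives of $U$ on a fixed $L^\infty$-ball about $0$.*

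*Proof.* By (E1) in Appendix A and a Neumann series, we can choose $\delta_0$ so that $R=R_\omega(\zeta):W^{-1,t}\to W^{1,t}$ is uniformly bounded. This holds for $\zeta\in\Gamma$ and the finitely many exponents with $t_*/t\in\{1,\dots,t_*-1\}$.

Differentiating (2.1) gives a finite sum of contour integrals of

$$
\langle RV_1R\cdots V_bR\varphi_0,\varphi\rangle,\qquad V_lw=-\operatorname{div}(A_l\nabla w)-\zeta B_lw .
$$

Here $A_l$ and $B_l$ are pointwise multilinear in a group of the $z_i$, with bounded coefficients. The groups partition the $z_i$. Using $t=2$ throughout gives (4.1).

For (4.2), start from $R\varphi_0\in W^{1,t_*}$. By Hölder's inequality, $RV_l$ maps $W^{1,t}$ to $W^{1,t'}$, where $1/t'-1/t$ is the sum of $1/t_i$ over the group. The final reciprocal exponent is at most $3/4+1/t_*<1$, so we can pair with $\varphi\in W^{-1,\infty}$.

The substitution defining $U$ is pointwise and has bounded derivatives. The same proof therefore applies to $U$. ∎

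**Selecting the reference.** By the min–max principle, each eigenvalue is continuous in $\omega\in L^\infty$. In particular, $\mathcal P_s(L,I,\gamma)$ is compact.

Fix $\mu_0$ in the relevant class. For parts (a) and (c), take $I=\{i:\lambda_i=\lambda_K\text{ at }\mu_0\}$. For part (b), take the given $I$. Choose $\Gamma$ to enclose exactly these eigenvalues. For $a\in I$, choose a smooth $\varphi_a$ close in $L^2$ to the function $Bv_a$ at $\mu_0$, and put

$$
H_\iota=\Big(\sum_{i\in I}\lambda_i^\iota\langle v_i,\varphi_a\rangle\langle v_i,\varphi_b\rangle\Big)_{a,b\in I},\qquad\iota=0,1 .
$$

The entries have the form (2.1), and $H_0$ is close to the identity at $\mu_0$. So $\mu_0$ has an open neighbourhood, which we call a *patch*, on which:

- Lemma 4.1 applies and $\|\omega-\omega_0\|_\infty\le\delta_0$;
- $\Gamma$ encloses exactly the eigenvalues with indices in $I$;
- $H_0\succeq\frac12\mathrm{Id}$.

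On the patch, the eigenvalues of $H_0^{-1/2}H_1H_0^{-1/2}$ are exactly the $\lambda_i$, $i\in I$.

Cover the class by finitely many patches. Let $\delta_1$ be a Lebesgue number of this cover for the Wasserstein distance $W_1$. From a fixed $\delta_1/4$-net of the class, choose the law nearest to the empirical measure of the first batch. Then choose a patch containing the $\delta_1$-ball about that law.

The empirical measure is within $\delta_1/4$ of the true law with probability at least $1-Ce^{-cn}$, uniformly over laws on a bounded set. In that case the chosen patch contains the true law. We condition on the first batch and assume that this has occurred.

**Lemma 4.3.** *With probability at least $1-Cn^{-2}$,*

$$
\|\hat\rho-P_\ell\rho\|_\infty\lesssim n^{-\kappa d/2}\sqrt{\log n},\qquad\|h\|_\infty+\ell\|\nabla h\|_\infty\lesssim\ell^k,\qquad[h]_u\lesssim u^k\quad(u\le\ell),
$$

*and*

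$$
[\sigma]_u\lesssim\min\{u^{s+1},\ \ell^{k-s}u^s\}\qquad(\epsilon\le u\le\ell). \tag{4.3}
$$

*Proof.* The first bound follows from Bernstein's inequality and a union bound over a grid of polynomial size. Since $n\ell^d\asymp n^{\kappa d}$, the pilot points also form a $c\ell$-net of $N$ with the required probability, for any fixed $c>0$.

By the definition of $\hat\Phi$,

$$
\max_i|h(Y_i)|+\ell^m\|\hat\Phi\|_{C^m}\le[\Phi]_\ell+\ell^m\lesssim\ell^k .
$$

For $u\le\ell$, this gives $[h]_u\lesssim u^k+u^m\ell^{k-m}\lesssim u^k$. The sampling inequality (A.5) now gives $\|h\|_\infty\lesssim\ell^k$. The gradient bound follows by writing $h=P_\ell h+\sum_{u<\ell}(P_u-P_{2u})h$ and using (A.2).

Finally, (A.4) gives $[\sigma]_u\lesssim\ell^ku^s+u^k$. This implies (4.3), because $\ell^k\le\epsilon\le u\le\ell$ and $k\ge s+1$. ∎

We now condition on the pilots as well, and assume the conclusions of Lemma 4.3. Then $(\hat\rho,\nabla\hat\Phi)=\omega+o(1)$ uniformly, so Lemma 4.2 applies to $U$.

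**Lemma 4.4.** *For a fixed smooth $\varphi$, we have $|T_\varphi(\omega_\epsilon)-T_\varphi(\omega)|\lesssim\epsilon^{2s}$. For any fixed $\tau_0\in(0,1)$, uniformly over smooth $\varphi$,*

$$
|T_\varphi(\omega_\epsilon)-T_\varphi(\omega)|\lesssim\epsilon^{2s}\|\varphi\|_{H^{-1}}+\epsilon^{s+\tau_0}\|\varphi\|_2 . \tag{4.4}
$$

*Proof.* Write $P=P_\epsilon$ and

$$
e=\frac{P\sigma}{P\rho}-h=\frac{(P-\mathrm{Id})\sigma-h\,(P-\mathrm{Id})\rho}{P\rho}.
$$

By (A.1), (4.3) and $\|h\|_\infty\lesssim\epsilon$, we have $\|e\|_\infty\lesssim\epsilon^{s+1}$. Also,

$$
\|P\sigma/P\rho\|_{C^m}\lesssim\|P\sigma\|_{C^m}+\|P\sigma\|_\infty\|P\rho\|_{C^m}\lesssim\epsilon^{s+1-m}.
$$

The same bound holds for $\|Ph\|_{C^m}$, and $\|h-Ph\|_{C^a}\lesssim\epsilon^{s+1-a}$ for $a=0,1$. Interpolating $P\sigma/P\rho-Ph$ between $C^0$ and $C^m$ therefore gives $\|\nabla e\|_\infty\lesssim\epsilon^s$.

Hence $\|\omega_\epsilon-\omega\|_\infty\lesssim\epsilon^s$, and (4.1) yields

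$$
T_\varphi(\omega_\epsilon)-T_\varphi(\omega)=\langle\Psi^\rho,(P-\mathrm{Id})\rho\rangle+\langle\Psi^\Phi,\nabla e\rangle+O(\epsilon^{2s}\|\varphi\|_{H^{-1}}). \tag{4.5}
$$

Here $\Psi=(\Psi^\rho,\Psi^\Phi)$ is the gradient of $T_\varphi$ at the true $\omega$. With $w_0=R_\omega(\zeta)\varphi_0$ and $w=R_\omega(\zeta)\varphi$, it equals

$$
\Psi=\frac1{2\pi\mathrm i}\oint_\Gamma\zeta^\iota\big(\partial_\omega A\,\nabla w_0\cdot\nabla w-\zeta\,\partial_\omega B\,w_0w\big)\,d\zeta .
$$

*Fixed $\varphi$.* By (E2), $\|\Psi\|_{\mathcal C^s}\lesssim1$. The first term in (4.5) is then $O(\epsilon^{2s})$ by (A.3). In the second term, replace $\Psi^\Phi$ by $P\Psi^\Phi$, at a cost $O(\epsilon^{2s})$, and integrate by parts. With $\nabla^*$ the adjoint of $\nabla$, the result is

$$
\langle\theta,(P-\mathrm{Id})\sigma\rangle-\langle\theta\cdot h,(P-\mathrm{Id})\rho\rangle,\qquad\theta=\frac{\nabla^*P\Psi^\Phi}{P\rho}.
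$$

By (A.1), $[\nabla^*P\Psi^\Phi]_\epsilon\lesssim\epsilon^{s-1}$ and $[1/P\rho]_\epsilon\lesssim\epsilon^s$. Also $\|\theta\|_\infty\lesssim\epsilon^{-1}$. Thus (A.4) gives

$$
[\theta]_\epsilon\lesssim\epsilon^{s-1},\qquad[\theta\cdot h]_\epsilon\lesssim\epsilon\cdot\epsilon^{s-1}+\epsilon^{s+1}\epsilon^{-1}\lesssim\epsilon^s .
$$

By (A.3) and (4.3), both pairings are $O(\epsilon^{2s})$.

*General $\varphi$.* For any decomposition $\Psi=\Psi_1+\Psi_2$, the linear terms in (4.5) are at most

$$
C\epsilon^s\big(\|\Psi_1\|_2+\epsilon\|\Psi_2\|_{H^1}\big). \tag{4.6}
$$

This follows from (A.3), (A.6), the two bounds on $e$, and an integration by parts for $\Psi_2$.

Put $\tau=\min(s,\tau_0)$. Mollify $A$ to obtain $\tilde A$ with $\|A-\tilde A\|_\infty+\epsilon\|\tilde A\|_{C^1}\lesssim\epsilon^\tau$. Let $\tilde w$ solve

$$
\tilde w-\operatorname{div}(\tilde A\nabla\tilde w)=\varphi+(1+\zeta B)w .
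$$

The function $w$ solves the same equation with $A$ in place of $\tilde A$, and $\|w\|_{H^1}\lesssim\|\varphi\|_{H^{-1}}$. The energy estimate and (E3) give

$$
\|w-\tilde w\|_{H^1}+\epsilon\|\tilde w\|_{H^2}\lesssim\epsilon^\tau\|\varphi\|_{H^{-1}}+\epsilon\|\varphi\|_2 . \tag{4.7}
$$

The integrand defining $\Psi$ is linear in $(w,\nabla w)$, with coefficients bounded in $\mathcal C^\tau$. Define $\Psi_2$ by mollifying these coefficients at scale $\epsilon$ and replacing $w$ by $\tilde w$. The bracket in (4.6) is then bounded by the right side of (4.7). This proves (4.4). ∎

**Lemma 4.5.** *Let $W[\hat y_1,\dots,\hat y_j]$ be a term of step (4), with arguments ordered by their scales $u_1\le\dots\le u_j$. An argument that was not expanded has scale $\epsilon$. If $\|\mathbb E\hat y_i\|_\infty\le\beta$ for all $i$, then*

$$
\operatorname{Var}W[\hat y_1,\dots,\hat y_j]\lesssim\frac{\|\varphi\|_{W^{-1,\infty}}^2}{n}\prod_{i=2}^j\Big(\beta^2+\frac1{nu_i^d}\Big).
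$$

*Proof.* Normalize $\|\varphi\|_{W^{-1,\infty}}=1$. Apart from the known shift $\hat\rho$, an estimated piece of scale $u$ is an average of i.i.d. smooth fields. Each field is supported within distance $Cu$ of its sample point. It is bounded by $Cu^{-d}$, since $\|h\|_\infty\lesssim\epsilon\le u$. Put $\xi_i=\hat y_i-\mathbb E\hat y_i$. A direct computation and Schur's test give

$$
\sup_x\mathbb E|\xi_i(x)|^2\lesssim\frac1{nu_i^d},\qquad\mathbb E\langle\xi_i,f\rangle^2\lesssim\frac{\|f\|_2^2}n . \tag{4.8}
$$

By (4.2) and Hölder's inequality, $W$ is bounded when any one argument is measured in $L^2$ and all the others in $L^{t_*}$.

By independence, the variance equals $\sum_{S\ne\emptyset}\mathbb EW_S^2$. Here $W_S$ has argument $\xi_i$ for $i\in S$ and $\mathbb E\hat y_i$ for $i\notin S$. Fix $S$ and let $i_0=\min S$.

Regard the $\xi_i$ as random elements of a Sobolev Hilbert space embedded in $C^0$. By multilinearity and independence, $\mathbb EW_S^2$ depends only on their covariance operators. We may therefore replace $\xi_i$, for $i\in S\setminus\{i_0\}$, by independent Gaussian fields $\xi_i'$ with the same covariances. This is the usual device behind the Marcinkiewicz–Zygmund extension theorem. Gaussian moment bounds and (4.8) give $\mathbb E\|\xi_i'\|_{t_*}^2\lesssim1/(nu_i^d)$.

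Condition on these fields and apply the second bound in (4.8) to $\xi_{i_0}$. We obtain

$$
\mathbb EW_S^2\lesssim\frac1n\,\beta^{2(j-|S|)}\prod_{i\in S\setminus\{i_0\}}\frac1{nu_i^d}.
$$

If $i_0=1$, this has the claimed bound. If $i_0>1$, index $1$ contributes a factor $\beta^2$, which we assign to index $i_0$. ∎

**Proposition 4.1.** *Conditionally on the patch and the pilots, for every $\epsilon$ in (2.2),*

$$
|\mathbb E\hat T_\varphi-T_\varphi(\omega_\epsilon)|\lesssim\Big(\epsilon^{2s}+\frac1n\Big)\|\varphi\|_{H^{-1}},\qquad\operatorname{Var}\hat T_\varphi\lesssim\Big(\frac1n+\frac1{n^2\epsilon^d}\Big)\|\varphi\|_{W^{-1,\infty}}^2 .
$$

*Proof.* *Step 1: sizes of the pieces.* All norms in this step are supremum norms. For fine $u$, (A.2) and (4.3) give

$$
\|y^1_u\|+\|y^2_u\|\lesssim u^s,\qquad\|y^3_u\|\lesssim\ell^{k-s}u^s/\epsilon,\qquad\|y^4_u\|\lesssim\epsilon u^{s-1}.
$$

For the coarse pieces,

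$$
\|y^1_\ell\|\lesssim n^{-\kappa d/2}\sqrt{\log n},\quad\|y^2_\ell\|\lesssim\ell^{k-1},\quad\|y^3_\ell\|\lesssim\frac{\ell^k}\epsilon,\quad\|y^4_\ell\|\lesssim\min\Big\{\frac\epsilon\ell,\ \ell^{s\wedge1}\log n\Big\}.
$$

By (2.2), every piece and every $y^i$ is bounded by $\beta=n^{-c}$, for some $c>0$. The products satisfy

$$
\|y^3_u\otimes y^4_{u'}\|\lesssim\begin{cases}\ell^s,&u=u'=\ell,\\ (u')^s,&u=\ell,\ u'<\ell,\\ u^s,&u<\ell,\ u'=\ell,\\ \ell^su^s,&u,u'<\ell.\end{cases} \tag{4.9}
$$

The first and third lines use $k\ge s+1$, and the second uses $\ell^k\le u'$. The last line needs $\ell^{k-s}(u')^{s-1}\le\ell^s$. For $s\ge1$, this follows from $k=s+1$ and $u'\le\ell$. For $s<1$, it follows from $k=2$ and $u'\ge\ell^2$.

*Step 2: bias.* Normalize $\|\varphi\|_{H^{-1}}=1$. Each retained term is estimated without bias, because its arguments are independent. Step 1 gives $\|z^*\|_\infty\lesssim(\ell^s+n^{-\kappa d/2})\log^2n$. By (4.1), (2.2) and the choice of $J$, the Taylor remainder is $O(\epsilon^{2s}+n^{-1})$.

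We bound the discarded terms by (4.1) and Step 1. A term with at least four fine pieces is

$$
O(\ell^{4s})=O(n^{-2\kappa s}\epsilon^{2s}).
$$

A term with exactly three fine pieces contains at most one product of the last type in (4.9). It is therefore bounded by $C(u_1u_2u_3)^s$, with at most one of the three scales replaced by $\ell$. If it is discarded, it is at most

$$
C\ell^s(u_2u_3)^s\le C\ell^{2s}\epsilon^s\le Cn^{-\kappa s}\epsilon^{2s}.
$$

There are $O(\log^{2J}n)$ terms. Together with (2.3), this proves the bias bound.

*Step 3: variance.* Normalize $\|\varphi\|_{W^{-1,\infty}}=1$, and put $x=1/(n\epsilon^d)$. By Lemma 4.5, each of the boundedly many terms with $j\le2$ has variance $O((1+x)/n)$.

Every retained term with $j\ge3$ satisfies $u_2u_3\ge\ell\epsilon$ and $u_i=\ell$ for $i\ge4$. Its variance is thus at most

$$
\frac Cn\Big(\beta^2(1+x)+\frac1{n^2(u_2u_3)^d}\Big)\lesssim\frac{1+x}n\big(\beta^2+n^{-\kappa d}\big).
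$$

The negative power of $n$ absorbs the number of terms. ∎

*Proof of Theorem 3.1.* All losses below are bounded. Failure of the patch or of the pilots therefore contributes $O(n^{-2})$ to the risks.

(a) Estimate the entries of $H_0$ and $H_1$, and symmetrize. Let $\hat\lambda_{K,\epsilon}$ be the eigenvalue of $\hat H_0^{-1/2}\hat H_1\hat H_0^{-1/2}$ whose rank is that of $K$ in $I$. Clip it to a fixed interval containing all possible values of $\lambda_K$. Set it to zero if $\hat H_0$ is not positive definite.

Since $H_0\succeq\frac12\mathrm{Id}$, Weyl's perturbation inequality gives

$$
|\hat\lambda_{K,\epsilon}-\lambda_K|\lesssim\|\hat H_0-H_0\|+\|\hat H_1-H_1\| .
$$

Lemma 4.4 and Proposition 4.1 yield

$$
\mathbb E(\hat\lambda_{K,\epsilon}-\lambda_K)^2\lesssim\epsilon^{4s}+\frac1n+\frac1{n^2\epsilon^d}. \tag{4.10}
$$

Choose $\epsilon=\epsilon_*\asymp\min\{n^{-1/d},n^{-2/(4s+d)}\}$. This satisfies (2.2) by the choice of $\kappa$, and (4.10) becomes $O(a_n^2)$.

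(b) For $a\in I$, put $f_a=\sum_{i\in I}\langle v_i,\varphi_a\rangle v_i$. These functions span $E_I$, and their Gram matrix in $L^2(B)$ is $H_0$. It suffices to estimate each $f_a$ in $L^2(N)$ and compose the estimates with $\pi$, extending by zero outside its domain.

Write $f_a=\sum_b\chi_b(\chi_bf_a)$, and expand $\chi_bf_a$ in the real Fourier basis $(e_\nu)$ of the unit cube. Its coefficients are $T_\varphi(\omega)$, with $\iota=0$, $\varphi_0=\varphi_a$ and $\varphi=\chi_be_\nu$. Group the frequencies into blocks $2^j\le1+|\nu|<2^{j+1}$. Keep the blocks $j\le j_*$, where $2^{j_*}\asymp n^{1/(2s+d)}$. By (E2), the omitted part is $O(2^{-j_*(s+1)})$ in $L^2$.

Estimate block $j$ with the bandwidth

$$
\epsilon_j\asymp\min\big\{n^{-1/d},\ (2^{jd}/n^2)^{1/(4s+d)}\big\},
$$

which satisfies (2.2). The block has $O(2^{jd})$ elements, and $\|\chi_be_\nu\|_{W^{-1,\infty}}\lesssim2^{-j}$. Every combination $e$ of its elements with $\|e\|_2=1$ satisfies $\|\chi_be\|_{H^{-1}}\lesssim2^{-j}$.

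Since $\hat T_\varphi$ is linear in $\varphi$, we can bound the bias of the whole block by duality. By Lemma 4.4 and Proposition 4.1, its mean squared error is at most a constant times

$$
\frac{2^{j(d-2)}}n+r_j^2+n^{-2(s+\tau_0)/d},\qquad r_j=2^{-j}\Big(\frac{2^{jd}}{n^2}\Big)^{\frac{2s}{4s+d}} .
$$

The first terms sum to $O(n^{-1}+b_n^2)$. Choose $\tau_0<1$ with $(s+\tau_0)/d>(s+1)/(2s+d)$. Then the last terms sum to $O(b_n^2)$.

The sequence $r_j$ is geometric, with $r_0=n^{-4s/(4s+d)}$ and $r_{j_*}\asymp2^{-j_*(2s+1)}$. If it decreases, then $\sum_jr_j^2\lesssim a_n^2$. Otherwise $\sum_jr_j^2\lesssim r_{j_*}^2\log n\lesssim b_n^2$. This proves (b).

(c) Take $\epsilon=\ell$, with $\kappa$ so small that $\ell^{2s}=o(n^{-1/2})$. There are then no fine pieces. Give each batch $\lfloor n/\log n\rfloor$ points, and use the remaining $n-o(n)$ points for the terms with $j=1$. The pilot and variance bounds change only by logarithmic factors, and the bias is $o(n^{-1/2})$.

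By Lemma 4.5, the terms with $j\ge2$ have variance $O(n^{-1-c})$ for some $c>0$. The linear term in $y^2$ has variance $o(1/n)$, since its kernel carries the extra factor $\|h\|_\infty/\ell\to0$.

After centring, the linear term in $y^1$ is the centred empirical mean of $P_\ell\hat\Psi^\rho$, where $\hat\Psi$ is the gradient of $T_\varphi$ at the pilot. Apply (4.2) with $a=2$ and exponents $(\infty,2)$. This gives $\|\hat\Psi-\Psi\|_2\to0$, and hence $P_\ell\hat\Psi^\rho\to\Psi^\rho$ in $L^2$.

So the entries of $\hat H_0$ and $\hat H_1$ are asymptotically linear. Their influence functions are their centred derivatives in $\rho$ at fixed $\Phi$. A simple $\lambda_K$ is a smooth function of $(H_0,H_1)$, so the delta method gives the same conclusion for $\lambda_K$. The first variation of the Rayleigh quotient identifies its derivative as $\psi\circ\Phi$. ∎

### 4.2. Proof of Theorem 3.2

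Let $\mathcal M=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/\pi\mathbb Z)^{d-1}$, embedded in $\mathbb R^{2d}$ as a product of circles. Take $g=(1+\delta)/\mathrm{vol}(\mathcal M)$ with $\int\delta=0$, and put $A=(1+\delta)^q$. The eigenvalue equation is

$$
(-\Delta-\lambda)v=\operatorname{div}\big((A-1)\nabla v\big)+\lambda(A-1)v . \tag{4.11}
$$

At $\delta=0$, the spectrum begins $0,1,1,4$, and $E_I=E_0:=\operatorname{span}\{\cos x_1,\sin x_1\}$.

For small $\delta$, let $(\lambda,v)$ be an eigenpair with index in $I$ and $\|v\|_2=1$. Let $v_0$ be the projection of $v$ onto $E_0$. The min–max principle, followed by inversion of $-\Delta-\lambda$ on $E_0^\perp$, gives

$$
|\lambda-1|+\|v-v_0\|_{H^1}\lesssim\|\delta\|_\infty . \tag{4.12}
$$

The gap condition holds for all the perturbations below.

*Step 1: the parametric term.* Take $\delta=t\cos2x_1$ with $t=n^{-1/2}$. If $-\Delta\varphi=\nu\varphi$, then (4.11) and (4.12) give

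$$
(\lambda-\nu)\int v\varphi=qt\int\cos(2x_1)\,(\nabla v_0\cdot\nabla\varphi-v_0\varphi)+O(t^2).
$$

By reflection symmetry, we may take $v_0$ proportional to $\cos x_1$ or to $\sin x_1$. Choosing $\varphi=v_0$ shows that the two eigenvalues are $1\pm qt+O(t^2)$. Choosing $\varphi=\cos3x_1$ in the even case gives $\operatorname{dist}(E_I,E_0)\gtrsim t$. Le Cam's two-point bound [Tsy09, Ch. 2] gives $n^{-1/2}$ for both losses.

*Step 2: oscillating densities.* Let $\vartheta\ne0$ be smooth, radial and supported in the ball of radius $1/2$. Require its moments to vanish up to order $\lceil s\rceil+2$. Let $(x^j)$ be a grid of mesh $u$, where $\pi/u$ is an integer. For a smooth positive function $\chi$ and signs $\alpha_j$, put

$$
Z=Z_\alpha=cu^{s+2}\sum_j\alpha_j\chi(x^j)\,\vartheta\Big(\frac{x-x^j}u\Big),\qquad\delta=\Delta Z .
$$

For small $c>0$, these densities satisfy (A2).

Suppose that $f$ is a first or second derivative of $Z$ multiplied by a fixed smooth function. Then

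$$
\|f\|_{H^{-1}}\lesssim u^{s+1},\qquad\int fv=O(u^{2s+1}). \tag{4.13}
$$

For the second bound, use the vanishing moments against $v_0$, and use (4.12) against $v-v_0$. In particular, (4.13) applies to

$$
\operatorname{div}(\delta\nabla\varphi)-\Delta(\nabla Z\cdot\nabla\varphi)=\delta\Delta\varphi-2\nabla^2Z:\nabla^2\varphi-\nabla Z\cdot\nabla\Delta\varphi . \tag{4.14}
$$

*Step 3: the term $n^{-4s/(4s+d)}$.* We use oscillating test functions, as in [MT97]. Let $-\Delta\varphi=\nu\varphi$, and put $\varphi^u=\varphi-q\nabla Z\cdot\nabla\varphi$ and $q_2=q(q-1)/2$. Then

$$
A\nabla\varphi^u=\nabla\varphi+q\big(\delta\nabla\varphi-\nabla(\nabla Z\cdot\nabla\varphi)\big)+q_2\delta^2\nabla\varphi-q^2\delta\,\nabla^2Z\,\nabla\varphi+o(u^{2s}).
$$

Insert this in $\int A\nabla v\cdot\nabla\varphi^u=\lambda\int Av\varphi^u$. By (4.13) and (4.14), the terms linear in $Z$ on both sides are $o(u^{2s})$. In the quadratic terms we may replace $v$ by $v_0$. Radial symmetry gives $\int\Delta\vartheta\,\nabla^2\vartheta=d^{-1}\|\Delta\vartheta\|_2^2\,\mathrm{Id}$. With $q_1=q_2-q^2/d$, we obtain, uniformly in the signs,

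$$
(\lambda-\nu)\int v\varphi=c^2\|\Delta\vartheta\|_2^2\,u^{2s}\int\chi^2\big(q_1\nabla v_0\cdot\nabla\varphi-q_2v_0\varphi\big)+o(u^{2s}). \tag{4.15}
$$

Take $\chi=1$ and $\varphi=v_0$. Since $q_1\ne q_2$, this gives $|\lambda_2-1|\gtrsim u^{2s}$.

For the eigenspace, choose $l\in\{1,2\}$ with $(l+1)q_1\ne q_2$, and take $\chi^2=2+\cos lx_1$. If $v_0$ is proportional to $\cos(x_1+x_0)$, take $\varphi=\cos((l+1)x_1+x_0)$. The integral on the right of (4.15) is then a nonzero multiple of $(l+1)q_1-q_2$. As $\varphi\perp E_0$, we get $\operatorname{dist}(E_I,E_0)\gtrsim u^{2s}$.

Now mix the product laws over uniform signs, as in [BM95]. The $\chi^2$ divergence of the mixture from the null product law is

$$
\mathbb E_{\alpha,\alpha'}\Big(1+\sum_j\alpha_j\alpha_j'w_j\Big)^n-1\le\exp\Big(\frac{n^2}2\sum_jw_j^2\Big)-1,\qquad w_j\lesssim u^{2s+d}.
$$

This is bounded when $u\asymp n^{-2/(4s+d)}$. Le Cam's bound gives $n^{-4s/(4s+d)}$ for both losses.

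*Step 4: the term $n^{-(s+1)/(2s+d)}$.* Take $\chi=1$ and $u\asymp n^{-1/(2s+d)}$. Put $w=v-v_0+q\nabla Z\cdot\nabla v_0$. By (4.11)–(4.14), the function $(-\Delta-\lambda)w$ is $O(u^{2s}+u^{s+1})$ in $H^{-1}$, modulo $E_0$. The component of $w$ in $E_0$ is $O(u^{s+1})$. Hence

$$
v=v_0-q\nabla Z\cdot\nabla v_0+w,\qquad\|w\|_{H^1}=o(u^s). \tag{4.16}
$$

By linearity, this holds for all elements of $E_I$ of bounded norm.

Let $\alpha$ and $\alpha'$ differ in at least one eighth of their coordinates. Take a unit vector $v$ in the eigenspace for $\alpha$, and let $v'$ be its projection onto the eigenspace for $\alpha'$. Put $\theta=\nabla(Z_\alpha-Z_{\alpha'})\cdot\nabla v_0$. The function $|\partial_1v_0|$ is bounded below outside a set of arbitrarily small fixed measure. Therefore $\|\theta\|_2\asymp u^{s+1}$, while $\|\theta\|_{H^{-1}}\lesssim u^{s+2}$.

If $\|v-v'\|_2\le u^{s+1}$, then $\|v_0-v_0'\|_{C^1}\lesssim u^{s+1}$, and (4.16) gives

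$$
\int(v-v')\theta=-q\|\theta\|_2^2+o(u^{2s+2}).
$$

So in either case $\|v-v'\|_2\gtrsim u^{s+1}$.

The Varshamov–Gilbert lemma provides $\exp(c'u^{-d})$ sign vectors that are pairwise separated in this way. Their product laws have Kullback–Leibler divergence $O(c^2nu^{2s})=O(c^2u^{-d})$ from the null. For small $c$, Fano's inequality [Tsy09, Ch. 2] gives the lower bound $u^{s+1}$. ∎

### 4.3. Proof of Theorem 3.3

The patches are those of $\mathcal P_{s_0}(L)$. For a law that also belongs to $\mathcal P_s(L')$, the last step in the proof of Lemma 4.1 bounds $\|\Phi\|_{\mathcal C^k}$ and $\|\rho\|_{\mathcal C^s}$. The chosen $m$ and $\kappa$ are admissible for $s$. Hence (4.10) holds for every bandwidth in the grid.

For $\epsilon\le\epsilon_*$, the right side of (4.10) is $O(V(\epsilon)^2/\log^2n)$. There are $O(\log n)$ bandwidths. By Chebyshev's inequality, with probability at least $1-C/\log n$,

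$$
|\hat\lambda_{K,\epsilon}-\lambda_K|\le V(\epsilon)\qquad\text{for all }\epsilon\le\epsilon_* .
$$

On this event $\epsilon_*$ passes the test defining $\hat\epsilon$, since $V$ is decreasing. Thus $\hat\epsilon\ge\epsilon_*$, and

$$
|\hat\lambda_{K,\hat\epsilon}-\lambda_K|\le3V(\epsilon_*)\lesssim a_n\log n . \qquad ∎
$$

## 5. Conclusion

The spectrum of a weighted Laplacian can be estimated at the known-manifold rates when the manifold is unknown and has smoothness $\max(2,s+1)$. For $p=q\ne0$, our upper and lower bounds match for every $s>0$. The one exception is a factor $\sqrt{\log n}$ for eigenspaces when $d=2$, which is also present in [CD25].

Several questions remain:

1. The reference is selected through a compactness argument, and we make no claim of computational efficiency.
2. We measure eigenspace error in $L^2$ only, whereas [CD25] also treats higher Lebesgue exponents on a known manifold.
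3. We have not optimized the logarithm in Theorem 3.3.
4. Manifolds with boundary are not covered.

## Appendix A. Auxiliary results

### A.1. Properties of the kernel operators

**Lemma A.1.** *For continuous $v,v'$ on $N$ and $0<u\le1/2$,*

$$
\|v-Q_uv\|_\infty+\|v-P_uv\|_\infty+u^m\|P_uv\|_{C^m}+u^{m+1}\|P_uv\|_{C^{m+1}}\lesssim[v]_u, \tag{A.1}
$$

$$
\|(P_u-P_{2u})v\|_{C^a}\lesssim u^{-a}[v]_u\qquad(a=0,1), \tag{A.2}
$$

$$
|\langle v',v-P_uv\rangle|\lesssim\|v'-Q_uv'\|_2\,[v]_u\lesssim[v']_u[v]_u, \tag{A.3}
$$

$$
[vv']_u\lesssim\|v\|_\infty[v']_u+[v]_u\|v'\|_\infty . \tag{A.4}
$$

*If $(Y_i)$ is a $cu$-net of $N$, for a small enough constant $c$, then*

$$
\|v\|_\infty\lesssim\max_i|v(Y_i)|+[v]_u . \tag{A.5}
$$

*Finally, for $v\in L^2$,*

$$
\|v-Q_uv\|_2\lesssim\min\{\|v\|_2,\ u\|v\|_{H^1}\}. \tag{A.6}
$$

*Proof.* The operators $Q_u$ and $P_u$ are self-adjoint. Their kernels are supported within distance $Cu$ of the diagonal, with derivatives of order $a$ bounded by $Cu^{-d-a}$. They therefore map $L^\infty$ to $C^a$ with norm $O(u^{-a})$.

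For $f\in C^m$, Taylor's formula in each chart gives $\|f-Q_uf\|_{C^a}\lesssim u^{m-a}\|f\|_{C^m}$ for $a\le m$. Also $\|Q_uf\|_{C^{m+1}}\lesssim u^{-1}\|f\|_{C^m}$. The same bounds hold for $P_u$. Writing $v=f+(v-f)$ proves (A.1) and (A.2).

The identity $\mathrm{Id}-P_u=(\mathrm{Id}-Q_u)^2$ gives (A.3). For (A.4), approximate $vv'$ by $(P_uv)(P_uv')$ and use the interpolation inequality $\|ff'\|_{C^m}\lesssim\|f\|_\infty\|f'\|_{C^m}+\|f\|_{C^m}\|f'\|_\infty$.

On a coordinate ball of radius comparable to $u$, the function $v$ is within $C[v]_u$ of a polynomial of degree less than $m$. By Markov's inequality for polynomials, the supremum of that polynomial on the ball is at most twice its maximum on a sufficiently fine net. This gives (A.5).

Finally, (A.6) follows from Young's inequality and the bound $\|f(\cdot+t)-f\|_2\le|t|\|\nabla f\|_2$ in each chart. ∎

### A.2. Properties of elliptic operators

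We use the following classical facts on a smooth closed manifold. The tensor $A$ is real, symmetric and uniformly elliptic. The function $B$ is bounded above and away from zero, and $\zeta$ ranges over a bounded subset of $\mathbb C$. See [Tay91, Tay00] for (E1) and (E2), and [GT01, Ch. 8] for (E3).

**(E1)** If $A$ is continuous and $\zeta$ is not an eigenvalue, then $-\operatorname{div}A\nabla-\zeta B$ is an isomorphism from $W^{1,t}$ onto $W^{-1,t}$ for every $1<t<\infty$.

**(E2)** Suppose that $A,B\in\mathcal C^s$ with $s>0$, and that $w\in H^1$ solves $(-\operatorname{div}A\nabla-\zeta B)w=\varphi$. Then

$$
\|w\|_{\mathcal C^{s+1}}\le C\big(\|w\|_{H^1}+\|\varphi\|_{\mathcal C^s}\big).
$$

The constant depends on the coefficients only through their ellipticity and their $\mathcal C^s$ norms.

**(E3)** If $A$ is $C^1$ and $w-\operatorname{div}(A\nabla w)=f$, then

$$
\|w\|_{H^2}\le C\big(\|f\|_2+\|A\|_{C^1}\|w\|_{H^1}\big).
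$$

The constant depends on $A$ only through its ellipticity bounds.
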